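\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\cE{\mathcal E}
\newcommand\cB{\mathcal B}
\newcommand\cN{\mathcal N}
\newcommand\cM{\mathcal M}
\newcommand\cZ{\mathcal Z}
\newcommand\gap{\widetilde e}
\newcommand\Et{E^k_{\rm 3d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{THEOREM}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{cor}{COROLLARY}

\begin{document}
\title{\bf Three-Dimensional Bosons and the\\ Lieb-Liniger Spectrum at Extensive Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the eigenvalues of $n$ bosons in a three-dimensional trap of radius $r$ with those of the Lieb-Liniger model. The interaction is repulsive, has scattering length $a$, and may contain a hard core. For total energies below the transverse gap we improve the bounds of Seiringer and Yin to optimal ones, which are uniform in $n$. We then extend the comparison to energies proportional to $n$. If the energy per particle is at most a constant times the square of the coupling constant, and the traps satisfy mild growth conditions, every eigenvalue is reproduced with a relative error $O(a/r)$, independently of $n$ and of the index of the eigenvalue. In a box of length $\ell$ we treat all couplings, and obtain convergence of every eigenvalue $E$ for which $a/r$, $r^2E/n$ and $r^3E/\ell$ tend to zero.
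\end{abstract}

\section{Introduction}

The Lieb-Liniger model \cite{LL} is the standard description of a Bose gas in a thin trap. It consists of $n$ bosons on a line with the Hamiltonian
\begin{equation}\label{h1}
H_{\rm 1d}=\sum_{i=1}^n\big(-\partial_i^2+V(z_i)\big)+g\sum_{i<j}\delta(z_i-z_j),
\end{equation}
where $\partial_i=\partial/\partial z_i$. Lieb, Seiringer and Yngvason \cite{LSY} derived its ground state energy from that of a three-dimensional gas. Seiringer and Yin \cite{SY} did the same for the excited eigenvalues. For a trap of radius $r$ and scattering length $a$, their relative error for an eigenvalue $E$ of \eqref{h1} is of order
\begin{equation}\label{old}
(na/r)^{1/8}+n^2(na/r)^{3/8}+r^2E
\end{equation}
in the lower bound, and $(na/r)^{2/3}$ in the upper bound. We know of no better published estimate for the excited eigenvalues. Related later work concerns the dynamics in the Gross-Pitaevskii regime \cite{BT} and the ground state of dilute one-dimensional gases \cite{ARS}.

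The error \eqref{old} is small only if $n$ is not too large and the \emph{total} energy lies far below the transverse gap, which is of order $r^{-2}$. In applications, such as the thermodynamics of Yang and Yang \cite{YY}, the energy is proportional to $n$, and only the energy \emph{per particle} is small compared with $r^{-2}$. The index of the relevant eigenvalues is then exponentially large in $n$. We shall prove that the two spectra still agree in this range, and determine the size of the error.

A new difficulty appears at such energies. A state can afford to excite many particles transversally, or to gather many of them in a short interval, and \eqref{h1} does not describe these states. We therefore proceed in two steps. First we compare the two quadratic forms on wave functions with a bound on the local density. Then we show that the other states are too few to move the eigenvalues appreciably. The second step rests on a lower bound for the growth of the eigenvalue counting function of \eqref{h1}.

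Several tools are borrowed. The upper bound uses the Jastrow factor of \cite{LSY,SY}, which we normalize separately for each value of the longitudinal coordinates. The lower bound completes a square with the scattering solution, an idea taken from Brietzke, Fournais and Solovej \cite{BFS}. We also use localization in Fock space \cite{DG,Le} and the commutator inequality of Harrell and Stubbe \cite{HS}.

\section{Main Results}

Write $x=(y,z)\in\R^2\times\R$. Let $V^\perp$ and $V\geq0$ be locally bounded and tend to $\infty$ at infinity. In the notation of \cite{SY}, $V(z)=\ell^{-2}V^\parallel(z/\ell)$. We also allow the \emph{box} of length $\ell$, for which $V=0$ on $(0,\ell)$ and $V=\infty$ elsewhere.

Let $e^\perp$ be the ground state energy of $-\Delta_y+V^\perp$, and let $b$ be its normalized ground state, which is positive and bounded. We put $h=-\Delta_y+V^\perp-e^\perp$ and denote the spectral gap of $h$ by $\gap$. The interaction $v\geq0$ is radial, with range $R_0$ and scattering length $1$. It may take the value $+\infty$. The three-dimensional Hamiltonian, with the transverse zero-point energy subtracted, is
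\[
H_{\rm 3d}=\sum_{i=1}^n\Big(-\Delta_i+\frac{V^\perp(y_i/r)-e^\perp}{r^2}+V(z_i)\Big)+\sum_{i<j}a^{-2}v(|x_i-x_j|/a).
\]
Both Hamiltonians act on symmetric functions, and the coupling in \eqref{h1} is
\[
g=8\pi a\,r^{-2}\,\|b\|_4^4 .
\]
We denote the eigenvalues, counted with multiplicity, by $\Et$ and $E^k_{\rm 1d}$, and abbreviate
\[
E=E^k_{\rm 1d},\qquad \theta=E/n .
\]
Unless stated otherwise, the positive constants $C$ and $c$ depend only on $V^\perp$ and $R_0$. In particular, they are independent of $n$, $k$, $a$, $r$ and $V$.

Our first result holds under exactly the hypotheses of \cite{SY}.

\begin{thm}\label{t1}
Let $\delta=a/r+\min\{(na/r)^2,(arE)^{2/3}\}$. If $\delta\leq c$, then
\begin{align*}
{\rm(a)}\quad&\Et\geq(1-C\delta/\eps)\min\{E,\,(1-\eps)\gap/r^2\}\qquad\text{for all }0<\eps\leq\tfrac12,\\
{\rm(b)}\quad&\Et\leq(1+C\delta)E .
\end{align*}
\end{thm}

For $E\leq(1-\eps)\gap/r^2$ with $\eps$ fixed, the relative error is thus $O(a/r)$ for fixed $n$, and $O((a/r)^{2/3})$ uniformly in $n$. The term $r^2E$ of \eqref{old} is absent.

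To go beyond the transverse gap we must limit the number of transverse modes. In the next two theorems and their corollaries we assume that $V^\perp(y)\geq c|y|^s-C$ for some $s>0$. By the Golden-Thompson inequality there is then a $p_0$ such that
\begin{equation}\label{heat}
\Tr e^{-th}\leq C(1+t^{-p_0})\qquad\text{for all }t>0.
\end{equation}

\begin{thm}\label{t2}
For every $\Lambda\geq1$ there is a constant $C_\Lambda$ with the following property. Assume that $a/r\leq1/C_\Lambda$, that $\theta\leq\Lambda g^2$, and that
\begin{equation}\label{trap}
V(z)\geq\theta\big(|z/L|^{1/\Lambda}-1\big),\qquad\text{where }L=nr\exp\big((r^2\theta)^{-1/4}\big).
\end{equation}
Then
\[
|\Et-E|\leq C_\Lambda\,\frac ar\,E .
\]
\end{thm}

Condition \eqref{trap} is weak, because $L/n$ diverges very quickly as $r\to0$. In particular, it holds in the thermodynamic scaling of a trap.

\begin{cor}
Fix $g_0,\theta_0>0$ and a trap $U\geq0$ which grows at least like a positive power. Let $V(z)=U(z/n)$. There is a constant $C'$ such that, for $g\geq g_0$ and $a/r\leq1/C'$,
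\[
\sup_n\ \sup_{k:\ E^k_{\rm 1d}\leq n\theta_0}\ \Big|\frac{\Et}{E^k_{\rm 1d}}-1\Big|\leq C'\,\frac ar .
\]
\end{cor}

In a box we need no relation between $g$, $\theta$ and $\ell$.

\begin{thm}\label{t3}
Consider the box of length $\ell$, and let $T=E/n+(E/\ell)^{2/3}$. If $a/r+r^2\theta\leq c$, then
\begin{align*}
{\rm(a)}\quad&\Et\geq E-C\Big(\frac ar+r^2\theta+e^{-c/(r^2T)}\Big)E-CT,\\
{\rm(b)}\quad&\Et\leq E+C\Big(\frac ar+r^2\theta\Big)E+CT .
\end{align*}
\end{thm}

The quantity $T$ serves as an upper bound on the temperature; see Lemma~\ref{growth}. Since $E\geq\pi^2n/\ell^2$, we have $T\leq2n^{-1/3}E$. Using Theorem~\ref{t1} for $r^2E\leq\gap/2$ and Theorem~\ref{t3} otherwise, we obtain the following.

\begin{cor}
In a box, $\Et/E^k_{\rm 1d}\to1$ along every sequence of parameters $(n,k,a,r,\ell)$ for which $a/r\to0$, $r^2E/n\to0$ and $r^3E/\ell\to0$.
\end{cor}

Finally, we show that the errors are attained.

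\begin{thm}\label{t4}
There is a smooth $V^\perp$ of quadratic growth such that the following holds in a box, with $r=1$ and $k=1$.

{\rm(a)} If $n=2$, $g\ell=1$ and $a$ is small, then $E^1_{\rm 3d}\leq(1-ca)E$.

{\rm(b)} We have $E^1_{\rm 3d}\leq(1-c\theta)E$ eventually in each of two limits: {\rm(i)} $\ell\to\infty$ with $n=\lceil\ell^{3/2}\rceil$ and $gn\ell=1$; {\rm(ii)} $n\to\infty$ with $n/\ell=a^{-1/4}$, followed by $a\to0$.
\end{thm}

Part (a) shows that $a/r$ is the optimal order in Theorems~\ref{t1} and~\ref{t2}. In the limit (i), $E\to0$, and $\theta$, $(na)^2$ and $(aE)^{2/3}$ are all of order $\ell^{-2}\gg a$. Hence the second term of $\delta$ is also optimal. In the limit (ii), $\theta$ dominates all other relative errors in Theorem~\ref{t3}.

We add some comments on the scope of these results.
\begin{itemize}
\item Optimality refers to the coupling $g$ used in \cite{LSY,SY}. The term $a/r$ is the size of Olshanii's confinement-induced correction to $g$ \cite{O}. We do not study the corrected coupling.
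\item We do not know whether \eqref{trap} is needed, or whether the terms $CT$ in Theorem~\ref{t3} can be dropped. The exponential term has the form expected from thermal excitation of transverse modes, but we do not prove that it is optimal.
\item All errors are relative to the total energy. For very large $n$ they do not resolve the spacing of neighboring levels.
\end{itemize}

Sections~\ref{sup} and~\ref{slow} compare the quadratic forms under a density constraint. Section~\ref{scrowd} proves Theorem~\ref{t1}. The counting argument for Theorems~\ref{t2} and~\ref{t3} is in Section~\ref{scount}, and Theorem~\ref{t4} is proved in Section~\ref{sopt}.

\section{Upper Bounds}\label{sup}

By scaling we may take $r=1$. We write $v_a=a^{-2}v(|\cdot|/a)$, $x_{ij}=x_i-x_j$ and $z_{ij}=z_i-z_j$. A subscript $ij$ on a function of one variable means evaluation at $x_{ij}$ or $z_{ij}$. Functions on the box are extended by zero. The quadratic forms of the two Hamiltonians are $\cE_1$ and $\cE_3$, and $\cE_d^0$ is $\cE_d$ without the potential $V$. Thus $\cE^0_1=K+gD$, where
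\[
K(\phi)=\int|\nabla\phi|^2,\qquad D(\phi)=\sum_{i<j}\int\delta(z_{ij})|\phi|^2 .
\]

We fix an integer $m$ and set
\begin{equation}\label{par}
\eta=(am)^2,\qquad\lambda=(am)^{-1},\qquad\text{assuming }a\leq\eta\leq\eta_0,
\end{equation}
where $\eta_0$ is a small constant. For any $\eta'\in[a,\eta_0/4]$ we can choose $m$ so that $\eta'\leq\eta\leq4\eta'$. We then write $\eta\simeq\eta'$.

A function is called \emph{$s$-sparse} if it vanishes whenever some interval of length $\lambda$ contains more than $sm$ of the $z_i$. \emph{Sparse} means $20$-sparse. We shall use the numbers
\[
\nu_i=\#\{l\neq i:|z_{il}|\leq4\},\qquad M_{ij}=\#\{l\neq i:|z_{jl}|\leq3\}\quad(j\neq i).
\]
Note that $M_{ij}\geq1$, and that $M_{ij}$ does not depend on $z_i$. The following lemma controls all three-body terms.

\begin{lem}\label{three}
Let $\phi\in H^1(\R^n)$ be sparse, with values in a Hilbert space.

{\rm(a)} If $w\geq0$ is even, supported in $[-4,4]$, and $\|w\|_2\leq1$, then
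\[
a^2\sum_i\int\Big(\sum_{j\neq i}w_{ij}\Big)^2|\phi|^2\leq C\eta\,(K+gD).
\]

{\rm(b)} If $P$ is a probability measure on $[-1,1]$, then for each $i$
\[
\sum_{j\neq i}\int P(z_{ij})M_{ij}|\phi|^2\leq C\int\big(\nu_i^2|\phi|^2+m^2|\partial_i\phi|^2\big).
\]
\end{lem}

\begin{proof}
For $|t|\leq4$ we have $|\varphi(t)|^2\leq2|\varphi(0)|^2+8\int_{-4}^4|\varphi'|^2$. Hence every $u\geq0$ supported in $[-4,4]$ satisfies
\begin{equation}\label{two}
\sum_{i\neq j}\int u_{ij}|\phi|^2\leq C\|u\|_1(D+mK).
\end{equation}
Write $w=\Omega'+\lambda^{-1}\|w\|_11_{[-\lambda/2,\lambda/2]}$, where $|\Omega|\leq C$ and $\Omega$ is supported in $[-\lambda/2,\lambda/2]$. For distinct $i,j,l$,
\[
\int w_{ij}\Omega'_{il}|\phi|^2=-\int w_{ij}\Omega_{il}\,(\partial_i+\partial_j)|\phi|^2 .
\]
Let $a^2X$ be the left side in (a). We expand the square and use $\sum_l|\Omega_{il}|\leq Cm$, the Schwarz inequality and \eqref{two}. This gives
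\[
X\leq Cm(KX)^{1/2}+C(1+m/\lambda)(D+mK).
\]
Since $m/\lambda=\eta/a\geq1$, part (a) follows.

For (b), write $P=\frac121_{[-1,1]}+\Omega'$ with $|\Omega|\leq1_{[-1,1]}$, and integrate by parts in $z_i$. If $|z_{ij}|\leq1$, then $M_{ij}\leq\nu_i$. The left side is therefore at most $C\int\nu_i^2|\phi|(|\phi|+|\partial_i\phi|)$. It remains to use $\nu_i\leq20m$.
\end{proof}

Let $f_0$ be the solution of $-2\Delta f_0+v_af_0=0$ which tends to $1$ at infinity. We recall from \cite[App.~C]{LSSY} and \cite{SY} that $f_0=1-a/|x|$ for $|x|\geq aR_0$, that $0\leq1-f_0\leq\min\{1,a/|x|\}$ and $|\nabla f_0|\leq a/|x|^2$, and that
\[
\int_{|x|\leq1}\big(2|\nabla f_0|^2+v_af_0^2\big)=8\pi a(1-a).
\]
If $v$ is bounded, then also $\int v_af_0=8\pi a$.

\begin{prop}\label{up}
There is a linear isometry $\phi\mapsto\Phi$, from sparse one-dimensional to three-dimensional wave functions, such that $\cE_3(\Phi)\leq(1+C\eta)\cE_1(\phi)$.
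\end{prop}

\begin{proof}
Let $f=\min\{1,f_0/(1-a)\}$ and $J=\prod_{i<j}f_{ij}$. With $d\mu=b^2dy$, define
\[
Z(z_1,\dots,z_n)=\int J^2d\mu^n,\qquad\Phi=\phi\,JZ^{-1/2}\prod_ib(y_i).
\]
For each $z$, the function $JZ^{-1/2}$ is real and normalized in $L^2(\mu^n)$. Thus the map is isometric, and the kinetic energy contains no cross term. Using $hb=0$, we get
\begin{equation}\label{bo}
\cE_3(\Phi)\leq\int|\nabla\phi|^2+\Big(\sum_iV(z_i)+W\Big)|\phi|^2,\quad
W=\frac1Z\int\Big(|\nabla J|^2+\sum_{i<j}v_{a,ij}J^2\Big)d\mu^n .
\end{equation}

Let $\nu_i'=\#\{l\neq i:|z_{il}|\leq1\}$. We have $\int(1-f_{il}^2)\,d\mu(y_i)\leq Ca\,1_{|z_{il}|\leq1}$. Hence omitting from $J$ all factors which involve particle $i$ multiplies $Z$ by at most $1+Ca\nu_i'$. Here we used that $a\nu_i'\leq20\sqrt\eta$ is small. In particular, $Z$ is bounded away from zero on the support of $\phi$.

We apply this bound to the two or three particles singled out in each term of $W$. The result is
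\begin{equation}\label{W}
W\leq\sum_{i<j}F_{ij}\big(1+Ca(\nu'_i+\nu'_j)\big)+Ca^2\sum_i\Big(\sum_{j\neq i}w_{ij}\Big)^2,
\end{equation}
where $w(z)=1_{|z|\leq1}\log(2/|z|)$ comes from $\int|\nabla f|\,dy\leq Caw$, and
\[
F(z)=\|b\|_4^4\int\big(2|\nabla f|^2+v_af^2\big)\,dy .
\]
The function $F$ is supported in $[-1,1]$, and $\int F=g/(1-a)$. Since $\nu_j'\leq M_{ij}$, Lemma~\ref{three} bounds all terms of \eqref{W} other than $\sum F_{ij}$ by $C\eta(K+gD)$.

Finally, $F=g(1-a)^{-1}\delta-\Omega'$ with $\Omega(z)=\operatorname{sgn}(z)\int_{|z|}^\infty F$. We have $|\Omega(z)|\leq Ca^2/(a+|z|)$, so $\|\Omega\|_2^2\leq Ca^3$. An integration by parts gives
\[
\sum_{i<j}\int F_{ij}|\phi|^2\leq\frac{gD}{1-a}+aK+\frac1a\sum_i\int\Big(\sum_{j\neq i}|\Omega_{ij}|\Big)^2|\phi|^2 .
\]
Lemma~\ref{three}(a) applies to the last term.
\end{proof}

\section{Lower Bounds}\label{slow}

Let $p_i$ be the projection onto $b(y_i)$, and let $q_i=1-p_i$. We denote the quadratic form of $h_i-\partial_i^2$ by $t_i[\,\cdot\,]$. Let $I\subset\R$ be an interval, and let $I^\circ$ consist of the points at distance at least $1$ from $\R\setminus I$. For a function $\Phi$ on $(\R^2\times I)^n$, define
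\begin{align*}
K_p&=\sum_i\|\partial_ip_i\Phi\|^2,&D_p&=\sum_{i<j}\int_{z_j\in I^\circ}\delta(z_{ij})|p_ip_j\Phi|^2,\\
N_q&=\sum_i\|q_i\Phi\|^2,&\cB&=\sum_{i\neq j}\int_{z_j\in I^\circ}\delta(z_{ij})M_{ij}|p_ip_j\Phi|^2 .
\end{align*}
The next lemma requires no symmetry, sparseness or boundary condition.

\begin{lem}\label{square}
For $a\leq c$ and $0<\eps\leq\frac12$,
\[
\cE_3^0(\Phi)\geq(1-Ca)K_p+gD_p+(1-\eps)\gap N_q-C\eps^{-1}a^2\cB .
\]
\end{lem}

\begin{proof}
We may assume that $v$ is bounded. Indeed, the scattering length of $\min\{v,s\}$ tends to $1$ as $s\to\infty$, and our constants do not involve $\|v\|_\infty$.

Let $\tilde v=v_af_0$ and $\omega=(1-f_0)\zeta$. Here $0\leq\zeta\leq1$ is smooth and radial, equals $1$ for $|x|\leq\frac12$, and vanishes for $|x|\geq1$. Then
\[
0\leq\omega\leq a/|x|,\qquad|\nabla\omega|\leq Ca/|x|^2,\qquad-2\Delta\omega=\tilde v-\sigma,\qquad|\sigma|\leq Ca1_{|x|\leq1}.
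\]
For $i\neq j$, let
\[
U_{ij}=1_{I^\circ}(z_j)\,(p_ip_j\Phi)\big|_{z_i=z_j}=b(y_i)b(y_j)u_{ij}.
\]
We regard it as a function of all variables. The factor $u_{ij}$ is independent of $x_i$ and $y_j$. Put
\[
X_i=\sum_{j\neq i}\omega_{ij}U_{ij},\qquad G_i=q_i\Phi+X_i .
\]
In the kinetic energy we write $t_i[\Phi]=\|\partial_ip_i\Phi\|^2+t_i[G_i-X_i]$. From the interaction we drop the square $\frac12\sum_{i\neq j}\int v_{a,ij}|\Phi-f_{0,ij}U_{ij}|^2$. In the remaining linear term we insert $\Phi=p_ip_j\Phi+p_iq_j\Phi+G_i-X_i$. This yields
\begin{equation}\label{dec}
\cE_3^0(\Phi)\geq K_p+\sum_it_i[G_i]+\re(A_1+A_2+A_3+A_4),
\end{equation}
where
\begin{align*}
A_1&=\sum_it_i[X_i]+\sum_{i\neq j}\big\langle\tilde v_{ij}U_{ij},(1-\tfrac12f_{0,ij})U_{ij}-X_i\big\rangle,\\
A_2&=\sum_{i\neq j}\langle\tilde v_{ij}U_{ij},p_ip_j\Phi-U_{ij}\rangle,\\
A_3&=\sum_{i\neq j}\big(\langle\tilde v_{ij}U_{ij},G_i\rangle-2t_i[\omega_{ij}U_{ij},G_i]\big),\\
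A_4&=\sum_{i\neq j}\langle p_i\tilde v_{ij}U_{ij},G_j-X_j\rangle .
\end{align*}

\emph{The term $A_1$.} Since $hb=0$, we have $t_i[X_i]=\|\sum_j(\nabla\omega)_{ij}U_{ij}\|^2$. The terms of $A_1$ with only two particle indices add up to $\sum_{i\neq j}\int\gamma_{ij}|U_{ij}|^2$, where $\gamma=|\nabla\omega|^2+\frac12\tilde vf_0$. The equation for $\omega$ gives $\int\gamma=4\pi a+O(a^2)$, and we also have $\int\gamma|x|^2\leq Ca^2$. Since $b^2\in H^1$,
\[
\int b(y')^2b(y'+y)^2dy'\geq\|b\|_4^4-C|y|^2 .
\]
These terms are therefore at least $(g-Ca^2)D_p$.

In a term with distinct indices $i,j,l$ we integrate over $x_i$ first. Using Newton's theorem for $\tilde v$, we find
\[
\int\big(|\nabla\omega|_{ij}|\nabla\omega|_{il}+\tilde v_{ij}\omega_{il}\big)b(y_i)^2dx_i\leq Ca^2\,\frac{1_{|x_{jl}|\leq2}}{|x_{jl}|}.
\]
We bound $2b(y_j)|u_{ij}|\,b(y_l)|u_{il}|$ by the sum of the two squares. In the first square we use $\int b(y_j)^2|x_{jl}|^{-1}dy_j\leq C$, and the second is symmetric to it. The sum of these terms is thus at most $Ca^2\cB$ in absolute value. The norm of $X_i$ is estimated in the same way, from $\int\omega_{ij}\omega_{il}\,dx_i\leq Ca^21_{|x_{jl}|\leq2}$. Hence
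\begin{equation}\label{A1}
\re A_1\geq gD_p-Ca^2\cB,\qquad\sum_i\|X_i\|^2\leq Ca^2\cB .
\end{equation}

\emph{The term $A_2$.} The function $F_0(z)=\int\tilde v\,dy$ has integral $8\pi a$ and is supported in $|z|\leq aR_0$. Let $|\cdot|_\perp$ be the $L^2$ norm in all the $y$ variables. We write $p_ip_j\Phi-U_{ij}$ as an integral of $\partial_ip_ip_j\Phi$, and obtain
\[
|A_2|\leq Ca\sum_i\int|\partial_ip_i\Phi|_\perp\sum_{j\neq i}1_{|z_{ij}|\leq aR_0}|U_{ij}|_\perp\,dz\leq aK_p+Ca^2\cB .
\]
In the last step, the square of the inner sum was bounded by $\sum_j1_{|z_{ij}|\leq aR_0}M_{ij}|U_{ij}|_\perp^2$ and integrated over $z_i$.

\emph{The term $A_3$.} Let $Y=\sum_i(\|\nabla_iG_i\|^2+\|G_i\|^2)$. Since $V^\perp$ is bounded below and $p_iG_i=p_iX_i$, the gap of $h$ and \eqref{A1} imply
\begin{equation}\label{Y}
Y\leq C\sum_it_i[G_i]+Ca^2\cB .
\end{equation}
Define $M'_{ij}$ like $M_{ij}$, with $2$ in place of $3$. Then
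\begin{equation}\label{wt}
\sum_{j\neq i}\frac{1_{|z_{ij}|\leq1}}{M'_{ij}}\leq1,\qquad\text{and}\qquad M'_{ij},\,M'_{ji}\leq M_{ij}\ \text{ if }|z_{ij}|\leq1 .
\end{equation}
An integration by parts in $x_i$ gives
\[
A_3=\sum_{i\neq j}\big\langle\sigma_{ij}U_{ij}+4(\nabla_y\omega)_{ij}\cdot\nabla_{y_i}U_{ij},\,G_i\big\rangle .
\]
By the Schwarz inequality, $|A_3|^2$ is at most $Ca^2$ times
\[
\Big(\sum_{i\neq j}\int_{|x_{ij}|\leq1}\frac{M_{ij}\,(b+|\nabla b|)(y_i)^2\,b(y_j)^2|u_{ij}|^2}{|x_{ij}|^2}\Big)
\Big(\sum_{i\neq j}\int_{|x_{ij}|\leq1}\frac{|G_i|^2}{M'_{ij}|x_{ij}|^2}\Big).
\]
The first factor is at most $C\cB$, as one sees by integrating over $(y_j,z_i)$ and then over $y_i$. The second is at most $CY$, by Hardy's inequality on the unit ball and \eqref{wt}. Thus $|A_3|\leq Ca(\cB Y)^{1/2}$.

\emph{The term $A_4$.} We have $|p_i\tilde v_{ij}U_{ij}|\leq CF_0(z_{ij})|U_{ij}|$. The Sobolev inequality in $z_j$ and \eqref{wt} give
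\[
\sum_{i\neq j}\int F_0(z_{ij})\frac{|G_j|^2}{M'_{ji}}\leq CaY,\qquad\sum_{i\neq j}\int F_0(z_{ij})M'_{ji}|U_{ij}|^2\leq Ca\cB .
\]
The part of $A_4$ containing $G_j$ is therefore at most $Ca(\cB Y)^{1/2}$. The part containing $X_j$ is at most
\[
C\sum_j\sum_{i,l\neq j}\int F_0(z_{ij})\,\omega_{jl}\big(|U_{ij}|^2+|U_{jl}|^2\big)\leq Ca^2\cB .
\]
Here we first used $\int\omega_{jl}b(y_j)^2dy_j\leq Ca1_{|z_{jl}|\leq1}$. We then integrated $F_0$ over $z_i$ in the first term, and over $z_j$ in the second.

By \eqref{Y}, these bounds give $|A_3|+|A_4|\leq\frac\eps2\sum_it_i[G_i]+C\eps^{-1}a^2\cB$. The lemma now follows from \eqref{dec}, \eqref{A1} and
\[
t_i[G_i]\geq\gap\,\|q_iG_i\|^2\geq\gap\big((1-\tfrac\eps2)\|q_i\Phi\|^2-2\eps^{-1}\|X_i\|^2\big).\qedhere
\]
\end{proof}

\begin{prop}\label{low}
If $I=\R$ and $\Phi$ is sparse, then for $0<\eps\leq\frac12$
\[
\cE^0_3(\Phi)\geq(1-C\eta/\eps)\big(K_p+gD_p+(1-\eps)\gap N_q\big).
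\]
\end{prop}

\begin{proof}
Lemma~\ref{three}(b), applied to $p_i\Phi$ with $P=\delta$, gives
\[
\cB\leq C\sum_i\|\nu_ip_i\Phi\|^2+Cm^2K_p .
\]
Decompose $\Phi$ into the orthogonal pieces $\Phi_{\mathcal A}=\prod_{i\in\mathcal A}p_i\prod_{i\notin\mathcal A}q_i\,\Phi$, where $\mathcal A\subset\{1,\dots,n\}$. Let $\nu_i^{\mathcal A}$ count only the neighbors with index in $\mathcal A$. On the support of $\Phi$,
\[
\sum_{i\in\mathcal A}\nu_i^2\leq2\sum_{i\in\mathcal A}(\nu_i^{\mathcal A})^2+Cm^2(n-|\mathcal A|).
\]
We apply Lemma~\ref{three}(a) to $\Phi_{\mathcal A}$ as a function of $(z_i)_{i\in\mathcal A}$, and sum over $\mathcal A$. This gives $a^2\cB\leq C\eta(K_p+gD_p+N_q)$, which we insert in Lemma~\ref{square}.
\end{proof}

\section{Crowded Cells}\label{scrowd}

Divide $\R$ into cells of length $\lambda'$. For $m'\geq2$, let $\cN_{\lambda',m'}$ be the number of particles lying in cells which contain at least $m'$ particles. We write $\cN=\cN_{\lambda,m}$.

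\begin{lem}\label{crowd}
{\rm(a)} In one dimension, $\langle\cN_{\lambda',m'}\rangle\leq C(\lambda'^2K+\lambda'D/m')$.

{\rm(b)} For $d=1$ and $d=3$, $\cE^0_d\geq c_0\eta\langle\cN\rangle$ with a constant $c_0>0$.
\end{lem}

\begin{proof}
Let $I$ be a cell and $I'$ its middle half. By the Poincar\'e and trace inequalities, every $\varphi\in H^1(I^2)$ satisfies
\begin{equation}\label{poi}
\|\varphi\|^2\leq C\Big(\lambda'^2\|\nabla\varphi\|^2+\lambda'\int_{I'}|\varphi(z,z)|^2dz\Big).
\end{equation}
Fix which particles lie in which cell. If $I$ contains $j\geq m'$ particles, sum \eqref{poi} over their pairs and divide by $j-1$. This proves (a). Since $\lambda/m=a\lambda^2$, it also proves (b) for $d=1$.

For $d=3$, consider first exactly $m$ particles in $\R^2\times I$, with $|I|=\lambda$. Then $\cB\leq2mD_p$, and Lemma~\ref{square} gives $\cE_3^0\geq\frac12(K_p+gD_p+\gap N_q)$. Apply \eqref{poi} to $p_ip_j\Phi$, use $1\leq p_ip_j+q_i+q_j$, and sum over pairs. We get
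\[
m\eta\|\Phi\|^2\leq C(K_p+aD_p+\eta N_q)\leq C\cE_3^0(\Phi).
\]
If a cell contains $j\geq m$ particles, form $\lfloor j/m\rfloor$ groups of $m$ and drop all other terms of the energy.
\end{proof}

Let $I_\alpha=[\alpha\lambda,(\alpha+1)\lambda]$ for $\alpha\in\mathbb Z$. Take a Lipschitz function $0\leq\zeta\leq1$ which equals $1$ on $[0,1]$ and vanishes outside $(-1,2)$, and put $\tilde n_\alpha=\sum_i\zeta(z_i/\lambda-\alpha)^2$. For finite sets $S\subset\mathbb Z$ define
\[
\chi_S=\prod_{\alpha\in S}\sin\vartheta_\alpha\prod_{\alpha\notin S}\cos\vartheta_\alpha,\qquad
\vartheta_\alpha=\frac\pi2\min\{1,(\tilde n_\alpha/m-3)_+\}.
\]
Then $\sum_S\chi_S^2=1$. Where $\chi_S\neq0$, each cell with $\alpha\notin S$ contains at most $4m$ particles. For each $\alpha\in S$, one of $I_{\alpha-1},I_\alpha,I_{\alpha+1}$ contains at least $m$ particles.

Since $|\nabla\tilde n_\alpha|^2\leq C\eta\tilde n_\alpha$, we have
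\[
\sum_S|\nabla\chi_S|^2=\sum_\alpha|\nabla\vartheta_\alpha|^2\leq C\eta m^{-2}\cN .
\]
Moreover $m^{-2}\leq\eta$ by \eqref{par}. The IMS formula and Lemma~\ref{crowd}(b) therefore give
\begin{equation}\label{ims}
(1+C\eta)\,\cE_d(\Phi)\geq\sum_S\cE_d(\chi_S\Phi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
Choose $\eta\simeq\Gamma\delta$ with a large constant $\Gamma$. Let $\widehat E_d$ be the $k$th min-max value of $\cE_d$ on sparse functions. Propositions~\ref{up} and~\ref{low} give
\[
\Et\leq(1+C\eta)\widehat E_1,\qquad\widehat E_3\geq(1-C\eta/\eps)\min\{E,(1-\eps)\gap\}.
\]
If the minimum in $\delta$ is $(na)^2$, then $m\geq n$. Every function is sparse, and we are done.

Otherwise $\eta m=\eta^{3/2}/a\geq\Gamma^{3/2}E$. For large $\Gamma$ and $S\neq\emptyset$, Lemma~\ref{crowd}(b) then gives $\cE_d(\chi_S\Phi)\geq4E\|\chi_S\Phi\|^2$. Since $\chi_\emptyset\Phi$ is sparse, \eqref{ims} and the min-max principle imply
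\[
(1+C\eta)E\geq\min\{\widehat E_1,4E\},\qquad(1+C\eta)\Et\geq\min\{\widehat E_3,4E\}.
\]
Both claims follow.
\end{proof}

\section{Counting Eigenvalues}\label{scount}

We prove Theorems~\ref{t2} and~\ref{t3} together. For Theorem~\ref{t2} we put $T=\theta$ and let all constants depend on $\Lambda$; then $\theta\leq Ca^2$. For Theorem~\ref{t3} we put $L=\ell$. We choose
\[
\eta\simeq\Gamma a,\qquad\eta\simeq\Gamma(a+\theta+e^{-c_2/T}),\qquad\eta\simeq\Gamma(a+\theta)
\]
for Theorems~\ref{t2}, \ref{t3}(a) and~\ref{t3}(b), respectively. The constants $\Gamma$ (large) and $c_2$ (small) are fixed below, and $\eta_0$ is chosen last. We may assume $\eta\leq\eta_0$, because Theorem~\ref{t3}(a) is otherwise trivial. In particular, $T$ is small whenever we prove a lower bound.

Let $N^d_n(u)$ be the largest dimension of a space of symmetric $n$-particle functions on which $\cE_d\leq u\|\cdot\|^2$. Define $N_n^{d,s}(u)$ in the same way with $s$-sparse functions, and write $N=N^1_n$.

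\subsection{Growth of the counting function}

\begin{lem}\label{growth}
There is a constant $C_1$ such that, with $\beta=1/(C_1T)$,
\[
N(u)\leq C_1e^{-\beta s}N(u+s)\qquad\text{whenever }s\geq0\text{ and }u+s\leq8E .
\]
\end{lem}

\begin{proof}
Let $\psi_j$ be the eigenfunctions of $H=H_{\rm 1d}$, with eigenvalues $E_j$, and let $R_\sigma(u)=\sum_j(u-E_j)_+^\sigma$. Fix $E_1<u\leq8E$, and let $\langle\cdot\rangle$ denote the state $(u-H)_+^2/R_2(u)$. Put $n_*=n$ for Theorem~\ref{t2} and $n_*=\min\{n,\ell\sqrt T\}$ for Theorem~\ref{t3}. In both cases $E\leq Tn_*$. We claim that
\begin{equation}\label{Dav}
\langle D\rangle\leq Cn^2\sqrt T/n_* .
\end{equation}
For Theorem~\ref{t2} this follows from $g\langle D\rangle\leq8E$. For the box, note that our state is a decreasing function of $H$, so no unitary lowers its energy. Multiply the one-particle Dirichlet modes by independent random phases. This preserves $K$, so $\langle D\rangle$ is at most its average over the phases. The averaged two-particle $\delta$-interaction has norm at most $2/\ell$. Hence $\langle D\rangle\leq n^2/\ell$, which gives \eqref{Dav}.

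Let $G$ be a real symmetric function which is bounded together with its derivatives. The inequality of \cite{HS} states that
\begin{equation}\label{hs}
\sum_j(u-E_j)_+^2\int|\nabla G|^2|\psi_j|^2\leq\sum_j(u-E_j)_+\|[H,G]\psi_j\|^2 .
\end{equation}
Indeed, the left side minus the right side equals
\[
\sum_{E_j<u}\sum_l(u-E_j)(u-E_l)(E_l-E_j)|\langle\psi_l,G\psi_j\rangle|^2 .
\]
The terms with $E_l<u$ cancel, and the others are nonpositive. We have $[H,G]=-2\nabla G\cdot\nabla-\Delta G$, and an integration by parts gives
\begin{equation}\label{comm}
\|[H,G]\psi\|^2=4\|\nabla G\cdot\nabla\psi\|^2-\int\big((\Delta G)^2+2\nabla G\cdot\nabla\Delta G\big)|\psi|^2 .
\end{equation}

Let $Q=C'\sqrt T$ with $C'$ large, and let $w=1/\cosh$. For $t\in\R$ put
\[
w_i=w(Qz_i-t),\qquad G_t=\Big(1+\sum_iw_i\Big)^{1/2},\qquad\cM=\int_\R G_t^{-2}\sum_iw_i^2\,dt .
\]
The integrand of $\cM$ is at most $\max_iw_i$, so $\cM\leq Cn_*$. We have $|\partial_iG_t|\leq CQw_i/G_t$ and $|\partial_i\Delta G_t|\leq CQ^3w_i/G_t$. For $E_j\leq u$, \eqref{comm} thus gives
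\begin{equation}\label{g1}
\int\|[H,G_t]\psi_j\|^2dt\leq CQ^2\big(K(\psi_j)+Q^2n_*\big)\leq CQ^2Tn_* .
\end{equation}
Furthermore, $w(s)^2\leq C(w'(s)^2+w'(s+1)^2)$, and $G_t/G_{t\pm1}$ is bounded. Hence
\begin{equation}\label{g2}
\int|\nabla G_t|^2dt\geq cQ^2\cM .
\end{equation}

To bound $\cM$ from below, use cells of length $1/Q$. Call a particle \emph{good} if its cell contains fewer than $m'=C'n/n_*$ particles. By Lemma~\ref{crowd}(a) and \eqref{Dav}, the number $n_{\rm g}$ of good particles satisfies $\langle n_{\rm g}\rangle\geq n/2$. Let $\rho_i=\sum_jw(Qz_{ij})$, including $j=i$. Restricting the $i$th term of $\cM$ to $|t-Qz_i|\leq1$ shows that $\cM\geq c\sum_i1/\rho_i$. Also $\sum_{i\text{ good}}\rho_i\leq Cm'n$. By the Schwarz inequality,
\[
\langle\cM\rangle\geq c\,\langle n_{\rm g}^2\rangle/(m'n)\geq cn_* .
\]

Together with \eqref{hs}, \eqref{g1} and \eqref{g2}, this proves $R_2\leq CTR_1$ for $u\leq8E$. Since $R_2'=2R_1$ and $R_1^2\leq R_2N$, we obtain $R_2'\geq cR_2/T$ and $R_2\leq CT^2N$. For $s\geq T$ it follows that
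\[
T^2N(u)\leq R_2(u+T)\leq Ce^{-cs/T}R_2(u+s)\leq CT^2e^{-cs/T}N(u+s).
\]
The case $s\leq T$ is trivial.
\end{proof}

\subsection{Removing particles}

Let $V_\alpha$ be the infimum of $V$ over $I_{\alpha-1}\cup I_\alpha\cup I_{\alpha+1}$. For a large fixed integer $A$, let $S^+$ be the set of indices within distance $A+1$ of $S$. Consider the ideal Bose gas on the cells of $S^+$, with Neumann conditions at the ends of each cell. Its one-particle operator is $-\partial_z^2$ for $d=1$ and $h-\partial_z^2$ for $d=3$. Let $\xi$ run through its occupation number basis, with particle number $j(\xi)$ and energy $\epsilon(\xi)$.

\begin{lem}\label{remove}
There is a constant $c_1>0$ such that, for $d=1$ and $d=3$,
\[
N^d_n(u)\leq\sum_{S,\xi}N^{d,8}_{n-j(\xi)}\big((1+C\eta)u-\kappa(S,\xi)\big),
\]
where $\kappa(S,\xi)=c_1\big[\eta m|S|+\eta j(\xi)+\epsilon(\xi)+\sum_{\alpha\in S}V_\alpha\big]$.
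\end{lem}

\begin{proof}
We start from \eqref{ims}. For each $S$, choose functions $\tau_0,\tau_1$ of $z$ with $\tau_0^2+\tau_1^2=1$ and $\tau_0'^2+\tau_1'^2\leq C\eta/A^2$. We require that $\tau_0$ vanish on the cells of $S$ and their neighbors, and that $\tau_1$ vanish outside the cells of $S^+$. The map
\[
\chi_S\Phi\mapsto\bigoplus_{j=0}^n\binom nj^{1/2}\tau_0^{\otimes(n-j)}\otimes\tau_1^{\otimes j}\,\chi_S\Phi
\]
is an isometry. It splits the particles into two bosonic groups, which we call \emph{kept} and \emph{removed}. The kept group is $8$-sparse.

We drop the interaction between the two groups. The derivatives of $\tau_0$ and $\tau_1$ are supported on at most $2A|S|$ cells, each containing at most $4m$ particles. The localization error is therefore at most $C\eta m|S|/A$.

Let $\cN'$ be the observable $\cN$ of the removed group. On the support of the wave function,
\[
m|S|\leq3\cN',\qquad j\leq\cN'+(2A+3)m|S|,
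\]
and the potential energy of this group is at least $\frac13\sum_{\alpha\in S}V_\alpha$. By Lemma~\ref{crowd}(b), half of its energy $\cE^0_d$ is at least $\frac12c_0\eta\cN'$. For large $A$ this absorbs the localization error and leaves $c\eta(m|S|+j)$. In the other half we drop the interaction and impose Neumann conditions. Expanding in the basis $\xi$ and using the min-max principle completes the proof.
\end{proof}

For $d=3$ we also remove the transversally excited particles. Let $\xi'$ run through the occupation number basis of the one-particle operator
\[
\gap/2+\eta(h-\partial_z^2)+V\qquad\text{on the range of }q,
\]
with energy $\kappa'(\xi')$. We add the inequality $\eta\cE_3\geq\eta\sum_it_i[q_i\Phi]$ to Proposition~\ref{low} with $\eps=\frac12$. Since the Fock space factorizes over the ranges of $p$ and $q$, we obtain
\[
N^{3,8}_{n'}(u)\leq\sum_{\xi'}N^{1,8}_{n'-j(\xi')}\big((1+C\eta)u-\kappa'(\xi')\big).
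\]
Altogether, for $u\leq8E$ and with $\Delta=C\eta E$,
\begin{equation}\label{rem}
N^d_n(u)\leq\sum_{S,\xi,\xi'}N^{1,8}_{n-j}(u+\Delta-\kappa).
\end{equation}
Here $j=j(\xi)+j(\xi')$ and $\kappa=\kappa(S,\xi)+\kappa'(\xi')$. For $d=1$, $\xi'$ is the vacuum. Only terms with $j\leq n$ and $\kappa\leq16E$ contribute.

\subsection{Inserting particles}

We now restore the particle number, using at most half of the energy $\kappa$.

\begin{lem}\label{insert}
For every term of \eqref{rem} and every $u\leq16E$,
\[
N^{1,8}_{n-j}(u-\kappa)\leq\omega_j\,N^{1,20}_n(u-\kappa/2),
\]
where $\omega_j=\binom nj$ for Theorem~\ref{t2} and $\omega_j=1$ for Theorem~\ref{t3}.
\end{lem}

\begin{proof}
We may assume that $j\geq1$ and $\kappa\leq16E$.

\emph{The case of Theorem~\ref{t2}.} Apply Lemma~\ref{crowd}(a) to the ground state of $H_{\rm 1d}$, with $\lambda'=c\theta^{-1/2}$ and a large constant $m'$. On average, at least $n/2$ particles lie in cells containing fewer than $m'$ particles. Let $n_\alpha$ be the mean occupation of cell $\alpha$. Let $\epsilon_\alpha$ be the lowest Dirichlet eigenvalue of $-\partial_z^2+V$ on the union of this cell and its two neighbors. A cutoff in one variable at a time shows that
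\[
\sum_\alpha\epsilon_\alpha n_\alpha\leq C(E+n/\lambda'^2)\leq Cn\theta .
\]
Hence at least $n/(4m')$ cells have $\epsilon_\alpha\leq C\theta$. We can therefore find $J\geq cn$ normalized functions $\varphi_1,\dots,\varphi_J$, supported in disjoint intervals of length $3\lambda'\geq\lambda$, each with energy at most $C\theta$. They satisfy $\|\varphi_l\|_\infty^2\leq C\sqrt\theta$.

Since $\kappa\geq c\eta j$, we have $j\leq Can\leq J$. Let $\varphi$ be the normalized sum of the products $\varphi_{l_1}\otimes\dots\otimes\varphi_{l_j}$ with distinct indices. Its energy is at most $Cj\theta$, and its density is at most $Cj\sqrt\theta/n$. The map $\phi\mapsto\phi\otimes\varphi$ thus raises the energy by at most
\[
Cj(\theta+g\sqrt\theta)\leq Ca^2j\leq\kappa/2 .
\]
It takes $8$-sparse functions to sparse ones.

The function $\phi\otimes\varphi$ is symmetric within each of the two groups of variables. There are $\binom nj$ ways of interleaving the two ordered groups on the line. Restrict $\phi\otimes\varphi$ to each of these orderings and extend the restriction symmetrically. After normalization, this is an isometry into $\binom nj$ copies of the bosonic space. It preserves both $\cE_1$ and sparseness, and the claim follows.

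\emph{The case of Theorem~\ref{t3}.} Apply Lemma~\ref{crowd}(a) to the ground state, with $\lambda'^{-2}=C(a+\theta)$ and $m'=1/(a\lambda')$. Since $\lambda'\leq\ell$, we find $n/2\leq2m'\ell/\lambda'$. Thus $an/\ell\leq C(a+\theta)$, and
\begin{equation}\label{dens}
aE/\ell\leq aT^{3/2}\leq C(a+\theta)^2\leq C\eta^2/\Gamma^2 .
\end{equation}
We compress the $n-j$ particles into $(0,\ell-\ell')$ by a dilation. For $\ell'\leq\ell/2$ this costs at most $CE\ell'/\ell$. We then place the $j$ particles in the free interval, and symmetrize. This is an isometry, because the supports are disjoint. Let $B$ be a large constant.

Suppose first that $S\neq\emptyset$ or $j\geq m$. Then $\kappa\geq c\eta(j+m)$. We use $\lceil j/m\rceil$ intervals of length $B\lambda$, and put at most $m$ particles into the lowest Dirichlet mode of each. The resulting function is sparse, and $\ell'\leq B(j+m)a/\eta$. By \eqref{dens}, $\ell'/\ell\leq CB/\Gamma^2$, and the total cost is at most
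\[
C\big(B/\Gamma^2+1/B\big)\eta(j+m).
\]
This is at most $\kappa/2$ if we choose first $B$ and then $\Gamma$ large.

In the remaining case $S=\emptyset$ and $j<m$. Then $d=3$, $T$ is small, and $\kappa\geq\gap j/2$. We use a single interval of length $\ell'=B$, which fits because $\ell\geq\theta^{-1/2}$. The cost is at most $C(BT^{3/2}+j/B)\leq\kappa/2$.
\end{proof}

\subsection{Proof of Theorems~\ref{t2} and~\ref{t3}}

List the numbers $\kappa/2$ as $\kappa_\nu$, repeating each of them $\omega_j$ times. By \eqref{rem} and Lemma~\ref{insert},
\begin{equation}\label{master}
N^d_n(u)\leq\sum_\nu N^{1,20}_n(u+\Delta-\kappa_\nu)\qquad\text{for }u\leq8E .
\end{equation}
For Theorem~\ref{t3} we assume for now that $n/\ell\geq\eta\sqrt\theta$. We claim that
\begin{equation}\label{Z}
\cZ=\sum_\nu e^{-\beta\kappa_\nu/2}\qquad\text{satisfies}\qquad T\log\cZ\leq C\eta E .
\end{equation}

The Neumann eigenvalues of one cell are $\pi^2l^2\eta$ with $l\geq0$. Each cell of $S^+$ therefore contributes at most
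\[
-\sum_{l\geq0}\log\big(1-e^{-c\eta(1+l^2)/T}\big)\leq C\sqrt{T/\eta}
\]
to the logarithm of the sum over $\xi$. For $d=3$ this is multiplied by at most $\Tr e^{-ch/T}$, which is bounded because $T$ is small. Put $x=\eta m/T$. Then $\sqrt{T/\eta}=x\,aT^{3/2}/\eta^2\leq Cx/\Gamma^2$, by \eqref{dens} or by $\theta\leq Ca^2$.

Next, both $\sum_\alpha e^{-cV_\alpha/T}$ and $\int e^{-cV/T}$ are at most $CL$. For large $\Gamma$, the logarithm of the sum over $S$ and $\xi$ is thus at most $CLe^{-cx}$. The sum over $\xi'$ is estimated with the Golden-Thompson inequality and \eqref{heat}. If $\omega_j=1$, we obtain
\begin{equation}\label{logZ}
\log\cZ\leq CL\big(e^{-cx}+e^{-c_3/T}(1+T/\eta)^{p_0+1}\big).
\end{equation}
The second term is present only for $d=3$, and $c_3$ does not depend on $\Gamma$ or $c_2$.

For Theorem~\ref{t2} we use $\binom nj\leq t^{-j}(1+t)^n$ with $t=e^{-c\eta/T}$ and $c$ small. Since $\kappa\geq c\eta j$, this changes the constants in \eqref{logZ} and adds a term $nt$. Now $x$, $1/T$ and $\eta/T$ are all at least $c\theta^{-1/2}$. The definition of $L$ gives $\log\cZ\leq Cn\sqrt\theta\leq Can$, which is \eqref{Z}.

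For Theorem~\ref{t3}, the assumption on $n/\ell$ gives $\eta\ell T^{3/2}\leq CE$. It is therefore enough to bound the bracket in \eqref{logZ} by $C\eta^2\sqrt T$. For its second term this holds with $c_2=c_3/(p_0+4)$. For the first term, \eqref{par} and \eqref{dens} imply
\[
x\geq\sqrt\eta/T,\qquad x^3=\frac{\eta^{9/2}}{a^3T^3}\geq\eta^{-1/2}.
\]
Thus $\eta^2\sqrt T\geq x^{-14}\geq ce^{-cx}$. This proves \eqref{Z}.

\emph{Lower bound.} We may assume that $u=\Et\leq E$. Let $s=\beta^{-1}\log(C_1\cZ)$. If $u+\Delta+s\leq8E$, then \eqref{master} with $d=3$ and Lemma~\ref{growth} give
\begin{equation}\label{fin}
k\leq\sum_\nu N(u+\Delta-\kappa_\nu)\leq C_1e^{-\beta s}\cZ\,N(u+\Delta+s)=N(u+\Delta+s).
\end{equation}
Hence $E\leq u+\Delta+s$, and this is also true if $u+\Delta+s>8E$. By \eqref{Z}, $\Et\geq E-C(\eta E+T)$.

\emph{Upper bound.} For bounded $n$ we use Theorem~\ref{t1}(b). Otherwise $T/E$ is small, and
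\[
s=2\Delta+2\beta^{-1}\log(2C_1\cZ)\leq C(\eta E+T)\leq7E .
\]
Apply \eqref{master} with $d=1$ and $u=E+s$. By Lemma~\ref{growth}, the terms with $\kappa_\nu>s$ contribute at most
\[
C_1e^{\beta\Delta-\beta s/2}\cZ\,N(u)=N(u)/2 .
\]
The number of remaining terms is at most $e^{\beta s/2}\cZ\leq e^{\beta s}/(2C_1)$. Using Lemma~\ref{growth} once more, we conclude that
\[
k\leq N(E)\leq C_1e^{-\beta s}N(u)\leq N_n^{1,20}(E+s+\Delta).
\]
Proposition~\ref{up} now gives $\Et\leq E+C(\eta E+T)$.

These two bounds prove Theorem~\ref{t2} for $n\geq1/a$, since then $T\leq aE$. If $n\leq1/a$, then $E\leq Ca$, and Theorem~\ref{t1} applies with $\delta\leq Ca$.

\emph{The very dilute box.} It remains to prove Theorem~\ref{t3} when $n/\ell\leq\eta\sqrt\theta$. Here $T\leq2\theta$. Let $E^j_{\rm B}$ and $E^j_{\rm F}$ be the eigenvalues of free bosons and free fermions in the box. Then $E^j_{\rm B}\leq E^j_{\rm 1d}\leq E^j_{\rm F}$ \cite{Gi}. The map $l_i\mapsto l_i+i-1$ is a bijection between their ordered quantum numbers. For all $j$ we thus have
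\begin{equation}\label{bf}
(E^j_{\rm F})^{1/2}\leq(E^j_{\rm B})^{1/2}+\pi n^{3/2}/\ell\leq(E^j_{\rm B})^{1/2}+\pi\eta\sqrt E .
\end{equation}
For the upper bound we multiply wave functions of hard rods of length $aR_0$ by $\prod_ib(y_i)$. This gives
\[
\Et\leq(1-naR_0/\ell)^{-2}E^k_{\rm F}\leq(1+C\eta)E .
\]
For the lower bound we drop $v$ and restrict to $z_1<\dots<z_n$, with Neumann conditions. The longitudinal and transverse variables then separate. By \eqref{bf}, the first inequality in \eqref{fin} holds with $\kappa_\nu$ running through the eigenvalues of $\sum_ih_i$ on $L^2(\R^{2n})$. For these, $\log\cZ\leq Cne^{-c/T}\leq Cn\theta$. So \eqref{Z} holds, and we conclude as before.\qed

\section{Optimality}\label{sopt}

We finally prove Theorem~\ref{t4}. Let $\gamma$ be the standard Gaussian density on $\R^2$, let $y_0=(R,0)$, and set
\[
b(y)^2=\tfrac13\gamma(y-y_0)+\tfrac23\gamma(y+y_0),\qquad V^\perp=\Delta b/b .
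\]
The constants in our upper bounds depend on $V^\perp$ only through $\|b\|_\infty$ and $\|b\|_4$. They are therefore uniform in $R$, as are the constants $C,c$ below.

Let $s(y)$ be the first coordinate of $y$, truncated at $\pm1$ and shifted by a constant so that $\int s\,d\mu=0$. Put $Y=b^2-\|b\|_4^4$. As $R\to\infty$,
\[
\int|\nabla s|^2d\mu\to0,\qquad\int s^2b^4\geq c,\qquad\Big|\int Ys\,d\mu\Big|\geq c .
\]
It follows that $\Theta=\langle Yb,h^{-1}Yb\rangle\geq(\int Ys\,d\mu)^2/\int|\nabla s|^2d\mu$ tends to $\infty$.

\emph{Part} (a). We use \eqref{bo} with $J=f(x_{12})\psi$, where
\[
\psi=1-a\,(A-|z_{12}|/A)_+\,s(y_1)s(y_2).
\]
We take $A$ large, then $R$ large, then $a$ small. Since $\int s\,d\mu=0$, we have $Z\geq1-Ca$. As $a\to0$, the measure $(2|\nabla f|^2+v_af^2)\,dx/(8\pi a)$ concentrates at the origin. Integrating with respect to $d\mu^2dz_{12}$, we therefore find
\[
\int\psi^2\big(2|\nabla f|^2+v_af^2\big)\leq g+(C-cA)a^2,\qquad\int\big(|\nabla\psi|^2+|\nabla f||\nabla\psi|\big)\leq Ca^2 .
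\]
Hence $\int W(z)\,dz\leq g(1-a)$. The tail bound on $F$ in Section~\ref{sup} also gives $\int W(z)|z|^{1/2}dz=O(a^{3/2})$.

Let $\phi$ be the ground state of $H_{\rm 1d}$. Since $g\ell=1$, $E$ is a constant times $g^2$, and $z_{12}$ has probability density $g\rho(gz)$ with a fixed function $\rho$. This function satisfies $\rho(0)>0$ and $\sqrt\rho\in H^1$, so $\rho(t)-\rho(0)=o(|t|^{1/2})$. Thus
\[
E^1_{\rm 3d}-E\leq\int W(z)\,g\rho(gz)\,dz-g^2\rho(0)\leq-ag^2\rho(0)+o(a^3),
\]
which proves (a).

\emph{Part} (b). Let $b_\tau$ be the ground state of $h+\tau Y$, and let $g_\tau=8\pi a\|b_\tau\|_4^4$. Perturbation theory gives
\[
\langle b_\tau,hb_\tau\rangle=\Theta\tau^2+O(\tau^3),\qquad g_\tau/g=1-4\Theta\tau/\|b\|_4^4+O(\tau^2).
\]
In the limit (i), $\ell^2E^1_{\rm 1d}/n$ converges to the Gross-Pitaevskii energy \cite{SYZ}. This is the minimum of $\int_0^1(|u'|^2+\frac12gn\ell|u|^4)$ over normalized $u\in H_0^1$. In the limit (ii), $E^1_{\rm 1d}$ is asymptotic to $gn^2/(2\ell)$ \cite{LL}. In both cases, doubling $g$ raises $E^1_{\rm 1d}$ by at least $cE$. By concavity in the coupling, the ground state energy at $g_\tau$ is at most $(1-c\Theta\tau)E$ for small $\tau>0$.

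In both limits we may take $\eta\leq C\theta$ and find a normalized sparse $\phi$ whose energy at coupling $g_\tau$ is at most $(1+C\theta)(1-c\Theta\tau)E$. In (i) we take $m=n$ and the ground state. In (ii) we use the proof of Theorem~\ref{t3}(b).

Construct $\Phi$ as in Proposition~\ref{up}, with $b_\tau$ in place of $b$. For fixed $z$, the distribution of $y_i$ has density at most $(1+Ca\nu_i')b_\tau^2$. By \eqref{two}, the expectation of $\sum_iY(y_i)$ therefore differs from $n\int Yb_\tau^2$ by at most $Ca(D+mK)\leq CE$. Consequently,
\[
E^1_{\rm 3d}\leq(1+C\theta+C\tau)(1-c\Theta\tau)E+2n\Theta\tau^2 .
\]
Taking $\tau$ to be a small constant times $\theta$, we obtain $E^1_{\rm 3d}\leq(1+C\theta-c\Theta\theta)E$. For large $R$ this proves (b).\qed

\end{document}
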